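\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}

\title{Failure of asymptotic independence for power-of-$d$ load balancing with processor sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the queues in the power-of-$d$ load balancing model need not become independent in steady state as the number of servers grows.
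Bramson, Lu and Prabhakar conjectured that they do for every local service discipline and every job size distribution, and deduced that under processor sharing the limit is insensitive to that distribution.
We construct a phase-type distribution for which the conjecture fails under processor sharing, for every sufficiently large fixed~$d$ and an open set of loads below one.
The insensitive fixed point of the mean-field equation is then not a global attractor, and the stationary probability of being near it is exponentially small in the number of servers.
The proof exploits a separation of time scales.
For large~$d$ and high load, the servers with fewer than two jobs form a fast component that can be replaced by its instantaneous equilibrium.
The remaining system has an explicit characteristic function, which reveals an oscillatory instability.
The slowly varying workload limits the growth of the oscillation, and this traps the finite system away from the fixed point.
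\end{abstract}

\section{Introduction}

\subsection{Background and related work}

Large server farms must assign jobs to servers on the basis of little information.
Under the power-of-$d$ policy, denoted SQ($d$), an arriving job inspects $d$ randomly chosen servers and joins the one with the fewest jobs.
For exponential job sizes and load $\lambda<1$, the stationary fraction of servers with at least $k$ jobs converges, as the number of servers~$N$ grows, to
\begin{equation}\label{eq:star}
s_k^*=\lambda^{(d^k-1)/(d-1)},
\end{equation}
and any fixed number of queues become independent \cite{VDK96,Mit01,Gra00}.

The analysis for general job sizes largely rests on the \emph{ansatz} of Bramson, Lu and Prabhakar \cite{BLP10,BLP12}.
It asserts that, for every load below one, every job size distribution and every service discipline that uses only the state of its own queue, any fixed number of queues are asymptotically independent in equilibrium, with a common limit law.
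Its best-known consequence concerns processor sharing (PS).
A PS queue with state-dependent arrival rates is insensitive to the job size distribution, so the ansatz implies that \eqref{eq:star} holds for all job size distributions \cite{BLP10}.

The ansatz has been proved in several special cases.
These include first-come first-served service with decreasing hazard rate, and general job sizes at sufficiently small load \cite{BLP12}.
The main obstacle elsewhere is the lack of monotonicity, see also the discussion in \cite{FS17}.
For PS, Vasantam, Mukhopadhyay and Mazumdar \cite{VMM18} derived the mean-field equation, identified its insensitive fixed point, and gave numerical evidence that this point is a global attractor.
Kielanski and Van Houdt \cite{KVH21} proved global attraction and asymptotic insensitivity for hyperexponential distributions of order two.
To our knowledge this is the strongest published result for PS that covers all loads, and no counterexample has been reported.

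Oscillating mean-field limits do occur in other systems, such as certain multi-class networks \cite{RSV09} and back-off protocols \cite{CLJ12}.
The SQ($d$) model with PS has identical servers, one job class and a unique product-form fixed point, and has been expected to behave well.

\subsection{Key contributions and paper organization}

We disprove the ansatz for PS servers.
We also disprove the global attraction of the insensitive fixed point.

Our starting point is the approach that Cecchi, Borst, van Leeuwaarden and Whiting \cite{CBLW16} used for random-access networks, building on Hunt and Kurtz \cite{HK94}.
There a fast component is replaced by the instantaneous equilibrium that the slow population dictates, and stability of the resulting equation justifies an interchange of the mean-field and steady-state limits.
We apply a deterministic version of this reduction inside the mean-field equation, with the nearly empty servers as the fast component.
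The reduced equation turns out to be unstable, and we deduce that the two limits cannot be interchanged.
For exponential job sizes, regimes with large~$d$ and high load were studied in \cite{BFL18}, and the fast dynamics of idle servers under join-the-shortest-queue in \cite{GW19}.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:overview} states the main results.
In Section~\ref{sec:avg} we analyze the averaged system and construct the job size distribution.
In Section~\ref{sec:finite-d} we return to finite~$d$ and find a trapping region that excludes the fixed point.
Section~\ref{sec:finite-N} treats the system with $N$ servers and completes the proofs.
Section~\ref{sec:concl} lists some remaining questions, and the appendix contains the spectral calculations.

\section{Model description}\label{sec:model}

\noindent\emph{Network dynamics.}
There are $N$ PS servers of unit speed with unlimited buffers.
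Jobs arrive as a Poisson process of rate $\lambda N$, and have i.i.d.\ sizes with distribution~$G$.
Each job samples $d$ servers uniformly with replacement and joins a sampled server with the fewest jobs, with ties broken uniformly.
Sampling without replacement changes the arrival rate of each server by $O(1/N)$ and does not affect the proofs.

We write $\bar G$ for the tail of~$G$, $\hat G$ for its Laplace--Stieltjes transform, and $\tau$ for its mean.
The distribution $G_e$ has density $\bar G/\tau$ and mean~$\tau_e$.
Except in Section~\ref{sec:avg} and the appendix, we take $\tau=1$ and $\lambda<1$.

\medskip\noindent\emph{A population process description.}
Let $G$ be of phase type.
The state~$\sigma$ of a server is the multiset of the phases of its jobs, and $\Sigma_k$ is the finite set of states with $k$ jobs.
For a measure $x$ on server states, put $x_k=x(\Sigma_k)$ and $s_k=\sum_{j\ge k}x_j$.
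Measures are row vectors, and $\ip{x}{f}$ is the integral of $f$ against~$x$.

The empirical distribution $X^{(N)}(t)$ of the server states is a Markov chain, and it is positive recurrent \cite{Bra11}.
We denote its stationary version by $X_*^{(N)}$, and the stationary queue lengths by $Q_1^{(N)},\dots,Q_N^{(N)}$.
When $X^{(N)}=x$, a given server with $k$ jobs receives a job at rate
\begin{equation}\label{eq:gamma}
\gamma_k(x)=\lambda\,\frac{s_k^d-s_{k+1}^d}{s_k-s_{k+1}}=\lambda\sum_{i=0}^{d-1}s_k^i\,s_{k+1}^{d-1-i}.
\end{equation}
Let $\mathcal L_\gamma$ be the generator of one PS queue with arrival rates $(\gamma_k)$.
If the initial states converge in~$\ell^1$, then $X^{(N)}$ converges on bounded time intervals to the solution of the mean-field equation
\begin{equation}\label{eq:mf}
\dot x=x\,\mathcal L_{\gamma(x)},
\end{equation}
see \cite{EK86,VMM18}.

\medskip\noindent\emph{Preliminary results for a single server.}
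Let $\pi_1$ be the stationary phase distribution of a renewal process with law~$G$.
Let $\pi_k$ be the law on $\Sigma_k$ of $k$ independent samples from~$\pi_1$.
Under $\pi_k$ the residual job sizes are independent with law~$G_e$.
For constant rates $(\gamma_k)$, the measure
\begin{equation}\label{eq:pf}
\sum_{k\ge0}\nu_k\pi_k,\qquad \nu_{k+1}=\tau\gamma_k\nu_k,
\end{equation}
is invariant for $\mathcal L_\gamma$ \cite[Chapter~3]{Kel79}.
Hence \eqref{eq:mf} has the insensitive fixed point
\[
x^*=\sum_{k\ge0}(s_k^*-s_{k+1}^*)\,\pi_k .
\]

\section{Overview of the main results}\label{sec:overview}

The first theorem says that the stationary system avoids the fixed point.

\begin{theorem}\label{thm:main}
There exist a phase-type distribution $G$ with mean one and an integer $d_0$ with the following property.
For every $d\ge d_0$ there is a nonempty open set of loads $\lambda\in(0,1)$, for each of which there are $\delta,\eta>0$ such that
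\[
\Prob\big\{\|X_*^{(N)}-x^*\|_1\le\delta\big\}\le e^{-\eta N}
\qquad\text{for all sufficiently large }N.
\]
\end{theorem}

\noindent
The parameters $G$, $d$ and $\lambda$ remain fixed as $N\to\infty$, as they do in the ansatz.
Independence would force the system to concentrate at~$x^*$.
It therefore fails, already for the lengths of two queues and along every subsequence.

\begin{theorem}\label{thm:indep}
Let $G$, $d$ and $\lambda$ be as in Theorem~\ref{thm:main}.
There is no probability distribution $\nu$ on $\mathbb N_0$ and no subsequence of~$N$ along which
\[
\big(Q_1^{(N)},Q_2^{(N)}\big)\Rightarrow\nu\otimes\nu .
\]
\end{theorem}

\noindent
For exponential job sizes the pair does converge to such a product.
Its asymptotic law is thus sensitive to the job size distribution.
The third result concerns the deterministic limit.

\begin{theorem}\label{thm:ode}
Let $G$, $d$ and $\lambda$ be as in Theorem~\ref{thm:main}.
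Equation \eqref{eq:mf} has a solution, with initially at most three jobs at every server, for which $\liminf_{t\to\infty}\|x(t)-x^*\|_1>0$.
\end{theorem}

The mechanism is as follows.
We take $1-\lambda$ of order $d^{-2}$, so that almost all servers hold two or three jobs.
A server that drops to one job is refilled almost at once.
The two positions at a server with two jobs then act as renewal processes, which keep time accurately when job sizes are close to a lattice.
Arrivals that are not needed for refills become third jobs, and delay these clocks.
This feedback can amplify a periodic modulation of the departure rate.
The modulation in turn increases idleness, which slowly raises the workload, and a higher workload damps the oscillation.

We do not give a numerical value for~$d_0$, and the oscillations that we construct have small amplitude.
The results concern the population process and the joint law of two queues.
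They do not determine the limiting marginal law of a single queue.

\section{The averaged system}\label{sec:avg}

In this section we study the dynamics that remain when $d=\infty$ and the load equals one.
Their relation to \eqref{eq:mf} is proved in Section~\ref{sec:finite-d}.
It is convenient to leave the mean job size $\tau$ free, so that the arrival rate per server is~$1/\tau$.

All servers have states in $\Sigma_2\cup\Sigma_3$.
Let $\cA$ be the generator of a PS server whose only arrivals are immediate replacements of jobs that depart from a state in~$\Sigma_2$.
Let $\cB$ be the generator that adds a new job at unit rate in states of~$\Sigma_2$.
Let $h(\sigma)$ be the departure rate for $\sigma\in\Sigma_2$, with $h=0$ on~$\Sigma_3$.
The arrivals that are not used as replacements are spread over~$\Sigma_2$, which gives
\begin{equation}\label{eq:avg}
\dot x=x\Big(\cA+\frac{\alpha(x)}{x_2}\,\cB\Big),\qquad \alpha(x)=\frac1\tau-\ip{x}{h}.
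\end{equation}

Let $w(\sigma)$ be the expected residual work in state~$\sigma$.
Since $\cA w=\tau h-1$ and $\cB w=\tau\one_{\Sigma_2}$, equation \eqref{eq:avg} conserves $\ip{x}{w}$.
By the product form it has the line of fixed points
\[
x^\beta=(1-\beta)\pi_2+\beta\pi_3,\qquad \alpha(x^\beta)=\beta/\tau,\qquad \ip{x^\beta}{w}=(2+\beta)\tau_e .
\]
Write $x=x^\beta+v$, with $v$ in the space $V$ of signed measures with $\ip v1=\ip vw=0$.
Then \eqref{eq:avg} becomes $\dot\beta=0$ and $\dot v=f(v,\beta)$.
The function $f$ is smooth in a full neighborhood of $(0,0)$, and $f(0,\beta)=0$.
Put $L_\beta=f_v(0,\beta)$.

\begin{proposition}\label{prop:hopf}
There are a smooth family $G^\theta$ of phase-type distributions on a fixed set of phases, all with positive initial probability, and a value $\theta_*$ such that the following holds for $(\beta,\theta)$ near $(0,\theta_*)$.
\begin{enumerate}
\item[(i)] $L_\beta$ has a pair of simple nonreal eigenvalues $z(\beta,\theta)$ and $\bar z(\beta,\theta)$. The real parts of all other eigenvalues are negative and bounded away from zero.
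\item[(ii)] $\re z(0,\theta_*)=0$, and $\re z(0,\theta)>0$ for $\theta<\theta_*$.
\item[(iii)] $\re\partial_\beta z(0,\theta_*)<0$.
\item[(iv)] The eigenvector $\varphi$ for $z(0,\theta_*)$ satisfies $\ip\varphi h\ne0$.
\end{enumerate}
\end{proposition}

The proof has three steps.
We first express the eigenvalues as zeros of a characteristic function.
We then locate these zeros for a nearly lattice distribution, and finally approximate that distribution by one of phase type.

\subsection{The characteristic function}

Put $\gamma=\beta/(\tau(1-\beta))$.
On signed measures of zero mass, the linearization of \eqref{eq:avg} at $x^\beta$ is
\begin{equation}\label{eq:lin}
v\mapsto v(\cA+\gamma\cB)-\ip{v}{h+\gamma\one_{\Sigma_2}}\,\pi_2\cB .
\end{equation}
It maps into~$V$, so its characteristic polynomial is $z\det(z-L_\beta)$.
The generator $\cA$ has one recurrent class.
For small $\gamma$, the eigenvalues of $\cA+\gamma\cB$ on measures of zero mass therefore have negative real parts.
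By the determinant formula for rank-one perturbations, the eigenvalues of $L_\beta$ in a neighborhood of $\{\re z\ge0\}$ are, with multiplicities, the zeros of $R(z,\gamma)/z$, where
\begin{equation}\label{eq:R}
R(z,\gamma)=1+\ip{\pi_2\cB\,(z-\cA-\gamma\cB)^{-1}}{\,h+\gamma\one_{\Sigma_2}} .
\end{equation}

At $\gamma=0$ this function can be computed.
Define
\begin{gather}
I_z(t)=\int_t^\infty e^{-2zv}\bar G(v)\,dv,\qquad
K(z)=\frac{6z}{\tau}\int_0^\infty e^{-zt}\,\bar G(t)\bar G_e(t)I_z(t)\,dt,\notag\\
D(z)=1-\hat G(2z)-K(z),\qquad U(z)=\frac1{1-\hat G(2z)} .\label{eq:D}
\end{gather}

\begin{lemma}\label{lem:char}
We have $R(z,0)=U(z)D(z)$, and $D$ has a zero of order at least two at the origin.
\end{lemma}

\begin{proof}
Let $\re z>0$.
Add a job of size $S\sim G$ to a server with independent residual sizes $r_1,r_2\sim G_e$, and let $M=\min(r_1,r_2,S)$.
The first departure occurs at time $3M$ and is not replaced.
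A surviving job whose initial residual size was~$r$ leaves at time $3M+2(r-M)=M+2r$.
Its successors leave after further intervals distributed as~$2S$.
Under $\pi_2$ departures occur at the constant rate~$1/\tau$.
Hence
\[
R(z,0)=1-\frac1{\tau z}+U(z)B(z),\qquad B(z)=\Exp\Big[e^{-zM}\sum_{\text{survivors}}e^{-2zr}\Big].
\]
We split according to the job that leaves first, and use
\begin{equation}\label{eq:parts}
\int_{(t,\infty)}e^{-2zv}\,dG(v)=\bar G(t)e^{-2zt}-2zI_z(t).
\end{equation}
This gives
\[
B(z)=\frac2\tau\int_0^\infty e^{-zt}\Big\{-I_z\,d(\bar G\bar G_e)+\bar G\bar G_e\big(\bar Ge^{-2zt}-2zI_z\big)dt\Big\}.
\]
Integrating the first term by parts yields $B=2I_z(0)/\tau-K$.
As $2zI_z(0)=1-\hat G(2z)$, the formula for $R(z,0)$ follows.
Finally, $I_0=\tau\bar G_e$ gives $K(z)=2\tau z+O(z^2)$, which cancels the linear term of $1-\hat G(2z)$.
\end{proof}

We also need $R_\gamma(z)=\partial_\gamma R(z,0)$.
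Let $\cP_t$ be the semigroup of the pair of residual sizes at a server with two jobs and immediate replacement.
In the notation of the proof above, define a complex measure $\Lambda$ and a function $\psi$ by
\begin{align*}
\ip\Lambda k&=\Exp\big[e^{-3zM}k(\text{residual sizes at time }3M)\big]-\Exp\,k(r_1,r_2),\\
\psi(r_1,r_2)&=1+U(z)\Big(\Exp\Big[e^{-zM}\sum_{\text{survivors}}e^{-2zr}\,\Big|\,r_1,r_2\Big]-e^{-2zr_1}-e^{-2zr_2}\Big).
\end{align*}
Thus $\psi$ represents $\one_{\Sigma_2}+\cB(z-\cA)^{-1}h$, which vanishes on~$\Sigma_3$.
Differentiating \eqref{eq:R} gives, for $\re z>0$,
\begin{equation}\label{eq:Rgamma}
R_\gamma(z)=\int_0^\infty e^{-zt}\ip{\Lambda}{\cP_t\psi}\,dt .
\end{equation}
At a simple zero $z\neq0$ of $D$ with $\re z\ge0$, the eigenvalue moves according to
\begin{equation}\label{eq:move}
\frac{\partial z}{\partial\gamma}=-\frac{R_\gamma(z)}{U(z)D'(z)} .
\end{equation}
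Formulas \eqref{eq:D} and \eqref{eq:Rgamma} involve only~$G$.
We use them as definitions when $G$ is not of phase type, extending \eqref{eq:Rgamma} to nonzero imaginary $z$ by continuity.

\subsection{A nearly lattice distribution}

Let $p\in(0,1)$ and $q=1-p$.
A job performs a sequence of \emph{laps}, and leaves after each lap with probability~$p$.
All laps have length one, except that with probability~$\theta$ the first lap has a length that is uniform on $(0,1)$.
Denote the resulting size distribution by $G_{p,\theta}$, and let
\[
\theta_0=\frac{p^2}{9\pi^2},\qquad \Theta=[\theta_0/2,\,2\theta_0].
\]
The next two lemmas are proved in Appendices~\ref{app:zeros} and~\ref{app:der}.
Their error terms are uniform in $\theta\in\Theta$ as $p\to0$.

\begin{lemma}\label{lem:zeros}
There is a constant $C_0$ such that the following holds for $G=G_{p,\theta}$, all small~$p$ and all $\theta\in\Theta$.
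The function $D$ has exactly one zero $z_\theta$ in the disc $|z-2\pi i|\le C_0p^2$. It is simple, and
\begin{equation}\label{eq:ztheta}
z_\theta=2\pi i-\frac{p^2}{6\pi i}+O(p^3),\qquad
\re z_\theta=\frac p2(\theta_0-\theta)+O(p^4),\qquad
D'(z_\theta)=\frac2p\,\big(1+O(p)\big).
\end{equation}
Apart from a zero of order exactly two at the origin, and possibly $z_\theta$ and $\bar z_\theta$, there are no zeros with $\re z\ge0$.
\end{lemma}

\begin{lemma}\label{lem:der}
If $\re z_\theta=0$, then the right-hand side of \eqref{eq:move} at $z_\theta$ equals $-2/3+O(p)$.
\end{lemma}

\subsection{Phase-type approximation}

\begin{proof}[Proof of Proposition~\ref{prop:hopf}]
Fix $p$ so small that both lemmas apply, that $\re z_\theta$ is positive at the left endpoint of~$\Theta$ and negative at the right endpoint, and that the quantity in Lemma~\ref{lem:der} has negative real part.
Replace every lap by $m$ exponential stages of rate~$m$.
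With probability~$\theta$, let the first lap start in a uniformly chosen stage.
This defines a phase-type distribution $G_m^\theta$ with $m$ phases.

As $m\to\infty$ we have $G_m^\theta\Rightarrow G_{p,\theta}$ uniformly in $\theta\in\Theta$, and the moments $\int e^{pt/2}\,dG_m^\theta$ stay bounded.
Hence the corresponding functions $D_m$ converge to $D$, locally uniformly on $\{\re z>-p/10\}$ and uniformly in~$\theta$.

A first lap started in a uniform stage has the decreasing density $\Prob\{\mathrm{Poisson}(mt)<m\}\le1$.
So $|\hat G_m^\theta(2z)|\le1-\theta+1/|z|$ for $\re z\ge0$.
The integration by parts leading to \eqref{eq:Kbound} below also gives $|K_m(z)|\le C/|z|$ there.
Thus $D_m$ has no zeros in the closed right half-plane outside a bounded set that does not depend on $m$ or~$\theta$.

Hurwitz's theorem and Lemma~\ref{lem:char} now show the following for large~$m$.
The only possible zeros of $D_m(z)/z^2$ with $\re z\ge0$ are a simple zero $z_{m,\theta}$ and its conjugate, and $z_{m,\theta}\to z_\theta$ uniformly in~$\theta$.
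Let $\theta_m$ be the smallest $\theta\in\Theta$ with $\re z_{m,\theta}=0$.
With $\theta_*=\theta_m$, statements (i) and (ii) follow by continuity of eigenvalues.
If $\ip\varphi h=0$, then by \eqref{eq:lin} $\varphi$ would be an eigenvector of~$\cA$ with a nonzero imaginary eigenvalue.
This is impossible, so (iv) holds.

For (iii), pass to a subsequence along which $\theta_m$ converges, and rewrite \eqref{eq:Rgamma} as
\[
R_\gamma(z)=\frac{\ip\Lambda1\ip{\pi_2}\psi}{z}+\int_0^\infty e^{-zt}\ip{\Lambda}{\cP_t\psi-\ip{\pi_2}\psi}\,dt .
\]
The distributions $G_m^\theta$ dominate a fixed positive multiple of Lebesgue measure on $[0,1/2]$, and have uniformly bounded exponential moments.
The standard coupling of renewal processes \cite[Section~VII.2]{Asm03} therefore bounds the integrand by $Ce^{-t/C}$, uniformly in~$m$.
The expression inside the conditional expectation that defines $\psi$ is bounded and continuous in $(r_1,r_2,S)$.
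So the integrand converges for almost every~$t$, and $R_\gamma$ at $z_{m,\theta_m}$ converges to its counterpart for $G_{p,\theta}$.
By Lemma~\ref{lem:der}, the quantity \eqref{eq:move} has negative real part for some large~$m$.
Since $d\gamma/d\beta>0$, this is (iii).
\end{proof}

\section{The mean-field equation for large \texorpdfstring{$d$}{d}}\label{sec:finite-d}

Rescale the distributions $G^\theta$ to have mean one, which multiplies all eigenvalues by a positive factor.
By Proposition~\ref{prop:hopf}, for $\theta$ slightly below $\theta_*$ there is a small $\beta_H>0$ with
\[
\re z(\beta_H,\theta)=0,\qquad \re\partial_\beta z(\beta_H,\theta)<0,
\]
and $\beta_H\to0$ as $\theta\uparrow\theta_*$.
We fix such a $\theta$ in Section~\ref{sec:cubic}, and take $G=G^\theta$.
Put
\[
\eps=1/d,\qquad \lambda=1-c\,\eps^2,
\]
where $c$ ranges over a small neighborhood of $c_H=-\log\beta_H$.

We work with a finite-dimensional equation $\dot x=F(x)$ for probability vectors on $\Sigma_0\cup\dots\cup\Sigma_3$.
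It is obtained from \eqref{eq:mf} by keeping $\gamma_0$ and $\gamma_1$, and setting $\gamma_2=\lambda s_2^d/x_2$ and $\gamma_3=0$.
The total arrival rate is then exactly~$\lambda$.
By \eqref{eq:pf} this equation has the fixed point
\[
\tilde x=\sum_{k=0}^2(s_k^*-s_{k+1}^*)\pi_k+s_3^*\pi_3 .
\]
Note that $s_3^*\to e^{-c}$ as $d\to\infty$, while $s_4^*$ is exponentially small in~$d$.
Longer queues are accounted for in Section~\ref{sec:finite-N}.

\subsection{Separation of time scales}

Let $u=x_0/\eps^2$, and let $y$ be the restriction of $x/\eps$ to~$\Sigma_1$, with total mass $|y|$.
Replace each state $\sigma\in\Sigma_0\cup\Sigma_1$ by the signed measure on the line $\{x^\beta:\beta\in\mathbb R\}$ that has workload $w(\sigma)$.
This maps $x$ linearly to a measure $\bar x=x^\beta+v$ on $\Sigma_2\cup\Sigma_3$ with the same mass and workload, and with $v\in V$.
We use $(\beta,v,y,u)$ as coordinates.

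Let $\Gamma(\bar x)$ be the vector of flow rates from $\Sigma_2$ into the states of~$\Sigma_1$.
Its total mass is $1-\alpha$, where $\alpha=\alpha(\bar x)$.
Let $h_1$ be the departure rate on~$\Sigma_1$.
Work arrives at rate $\lambda$ and is served at rate $1-x_0$.
Moreover $s_1^d=1-\eps u+O(\eps^2)$ and $s_2^d=e^{-|y|}+O(\eps)$.
Hence
\begin{align*}
\dot\beta&=\eps^2(u-c)/\tau_e,\\
\eps\dot y&=\Gamma(\bar x)-\big(1-e^{-|y|}\big)\,y/|y|+O(\eps),\\
\eps\dot u&=\ip{y}{h_1}-u+O(\eps).
\end{align*}
These right-hand sides, and that of the equation for $\dot v$, are smooth in all variables, including at $\eps=0$.

For given $(\beta,v)$ near $(\beta_H,0)$ and $\eps=0$, the fast variables $(y,u)$ have the equilibrium
\begin{equation}\label{eq:g}
y=-\frac{\log\alpha}{1-\alpha}\,\Gamma,\qquad
u=g(v,\beta):=-\chi\log\alpha,\qquad \chi=\frac{\ip{\Gamma}{h_1}}{1-\alpha}.
\end{equation}
The eigenvalues of the fast linearization are $-e^{-|y|}$, $-(1-e^{-|y|})/|y|$ and $-1$.
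In this equilibrium the flow out of each state of $\Sigma_1$ equals the flow into it, and servers with two jobs receive arrivals at total rate $e^{-|y|}=\alpha$.
The equation for $v$ thus reduces to \eqref{eq:avg}.
Since $\Gamma(x^\beta)=(1-\beta)\pi_1$, we have $g(0,\beta)=-\log\beta$.

We apply Fenichel's theorem \cite{Fen79} in the following form.
If the fast linearization is stable along a compact graph of equilibria, then for small $\eps$ there is a nearby locally invariant graph.
It contains all nearby fixed points, and is $C^k$ jointly in the slow variables, the parameters and~$\eps$, for any prescribed~$k$.
On this graph our equation reads
\begin{equation}\label{eq:red}
\dot v=f(v,\beta)+O(\eps),\qquad
\dot\beta=\frac{\eps^2}{\tau_e}\big(g(v,\beta)-c+O(\eps)\big),
\end{equation}
where the error bounds also hold for derivatives up to order five.

The fixed point $\tilde x$ lies on the graph, and its coordinates $(\beta,v)$ tend to $(e^{-c},0)$.
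Since $f_\beta(0,\beta)=0$, the Jacobian $L$ of $F$ at $\tilde x$ has three groups of eigenvalues.
The first group converges to the spectrum of $L_{e^{-c}}$.
The second consists of the single eigenvalue $-\eps^2e^{c}(1+o(1))/\tau_e$.
The remaining eigenvalues have real parts that tend to $-\infty$.

Let $z$ be the eigenvalue that converges to $z(e^{-c},\theta)$, and put $\mu=\re z$.
It depends continuously on~$c$, and its limit changes sign at $c_H$.
So for any fixed $n\ge3$ and all large~$d$, there is a nonempty open set of values of~$c$ for which
\begin{equation}\label{eq:mu}
d^{-n}<\mu<2d^{-n}.
\end{equation}
These values tend to $c_H$ as $d\to\infty$.
We assume \eqref{eq:mu} from now on.

\subsection{The cubic coefficient}\label{sec:cubic}

Throughout the rest of the paper, $P$ denotes a quantity between $1$ and $d^{C}$, where $C$ may depend on~$G$ but not on~$n$.
Its value may change from line to line.

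\begin{lemma}\label{lem:nf}
If $\theta$ is close enough to $\theta_*$, then the following holds for all large~$d$.
There is a map $\Psi$ from a fixed neighborhood of $0\in\mathbb C$ to the state space, with derivatives up to order four bounded by~$P$, such that $\Psi(0)=\tilde x$ and
\begin{equation}\label{eq:inv}
F(\Psi(A))=D\Psi(A)\big[zA+c_1A|A|^2\big]+O(P|A|^4).
\end{equation}
The derivative $D\Psi(0)$ maps onto the real eigenspace of $z,\bar z$ and has an inverse bounded by~$P$.
The number $c_1$ converges as $d\to\infty$, and $b=-\re c_1$ has a positive limit.
\end{lemma}

\begin{proof}
We construct a cubic polynomial with property \eqref{eq:inv} for the system \eqref{eq:red}, and lift it to the invariant graph.
Let $L'$, $\mathsf B$ and $\mathsf C$ be the first three derivatives of the vector field \eqref{eq:red} at its fixed point.
Let $\varphi$ be a unit eigenvector of $L'$ for~$z$, and let $\ell$ be the dual eigenfunctional, with $\ell\varphi=1$.
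Matching coefficients as in the Hopf normal form \cite[Chapters~3 and~5]{Kuz04} gives the polynomial
\[
\varphi A+\bar\varphi\bar A+\re(k_{20}A^2)+k_{11}|A|^2+\text{cubic terms},
\]
where
\begin{gather*}
k_{20}=(2z-L')^{-1}\mathsf B(\varphi,\varphi),\qquad
k_{11}=(2\mu-L')^{-1}\mathsf B(\varphi,\bar\varphi),\\
c_1=\tfrac12\,\ell\big[\mathsf C(\varphi,\varphi,\bar\varphi)+2\mathsf B(\varphi,k_{11})+\mathsf B(\bar\varphi,k_{20})\big].
\end{gather*}
The cubic terms are found by inverting $3z-L'$, and $z+2\mu-L'$ on the kernel of~$\ell$.
Both inverses remain bounded.

Let $d\to\infty$.
The $\beta$-components of $\varphi$, $k_{20}$, $\mathsf B$ and $\mathsf C$ are $O(\eps^2)$.
To find the limit $(k,\kappa)$ of $k_{11}$, divide the $\beta$-row of its defining equation by~$\eps^2$.
Since $\mu/\eps^2\to0$, we obtain the nonsingular system
\[
L_{\beta_H}k+f_{vv}(\varphi,\bar\varphi)=0,\qquad
g_vk-\frac{\kappa}{\beta_H}+g_{vv}(\varphi,\bar\varphi)=0,
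\]
with derivatives taken at $(0,\beta_H)$.
Also $\ell f_{v\beta}\varphi=\partial_\beta z$.
Therefore
\[
\lim_{d\to\infty}c_1=\kappa\,\partial_\beta z(\beta_H,\theta)+c_1^0,
\]
where $c_1^0$ is the cubic coefficient of $\dot v=f(v,\beta_H)$.

Now let $\theta\uparrow\theta_*$, so that $\beta_H\to0$.
By Proposition~\ref{prop:hopf}(i), the quantities $k$ and $c_1^0$ stay bounded, as do the derivatives of~$\chi$.
In \eqref{eq:g} the function $\alpha$ is affine, with $\alpha=\beta_H$ and $\chi=1$ at the fixed point.
It follows that
\[
g_v=O(1/\beta_H),\qquad
g_{vv}(\varphi,\bar\varphi)=\frac{|\ip\varphi h|^2}{\beta_H^2}+O(1/\beta_H),\qquad
\kappa=\frac{|\ip\varphi h|^2}{\beta_H}+O(1).
\]
By parts (iii) and (iv) of Proposition~\ref{prop:hopf}, the real part of $\lim c_1$ tends to $-\infty$.
We fix $\theta$ so that it is negative.
\end{proof}

\subsection{A trapping region}

Let $E^s$ be the spectral subspace of $L$ for all eigenvalues other than $z,\bar z$.
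The dimension does not depend on~$d$, and $\|L\|\le P$.
By Cramer's rule, the spectral projections are bounded by~$P$.
The eigenvalues on $E^s$ have real parts at most $-1/P$.
Triangularizing $L$ and rescaling the basis gives a Euclidean norm on~$E^s$, equivalent to $\|\cdot\|_1$ up to a factor~$P$, in which the linear flow contracts at rate~$1/P$.

On a neighborhood of $\tilde x$ of radius $1/P$, we can thus write $x=\Psi(A)+Y$ with $Y\in E^s$.
The derivatives of $F$, of this chart and of its inverse are bounded by~$P$.
By \eqref{eq:inv}, wherever $|Y|\le|A|^3$,
\begin{equation}\label{eq:AY}
\frac{d|A|}{dt}=|A|\big(\mu-b|A|^2\big)+O(P|A|^4),\qquad
\frac{d|Y|}{dt}\le-\frac{|Y|}{P}+P|A|^4 .
\end{equation}
Put $r=2\sqrt{\mu/b}$.
We now fix $n$ in \eqref{eq:mu} so large that $Pr\to0$ as $d\to\infty$, for each of the finitely many quantities~$P$ in this paper.
For $0<a\le r/5$ define
\[
\cR(a)=\big\{a\le|A|\le r,\ \ |Y|\le|A|^3\big\}.
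\]
Let $\Phi_t$ be the flow of~$F$.
Choose a step length $\Delta=1/P$ whose product with the Lipschitz constant of $F$ is at most one.

\begin{lemma}\label{lem:trap}
Let $d$ be large, $0<a\le r/5$ and $x\in\cR(a)$.
Then $\Phi_t(x)\in\cR(a)$ for all $t\ge0$.
Every probability vector within distance $a^6$ of $\Phi_\Delta(x)$ belongs to $\cR(a)$ and satisfies
\[
|A|\ge\min\big\{|A(x)|+a^5/2,\ r/5\big\}.
\]
\end{lemma}

\begin{proof}
Recall that $\mu=br^2/4$.
Inside $\cR(a)$, \eqref{eq:AY} gives the following bounds.
\begin{itemize}
\item If $|A|\le r/4$, then $d|A|/dt\ge\mu|A|/2\ge a^4$.
\item If $|A|\ge r-a^5$, then $d|A|/dt\le-2\mu r\le-a^4$.
\item If $|Y|\ge|A|^3-a^5$, then $d(|Y|-|A|^3)/dt\le-|A|^3/P\le-a^4$.
\end{itemize}
So the region is forward invariant.
Since $a^4\Delta\ge a^5$, after time $\Delta$ each of its three defining inequalities holds with a margin~$a^5$, and $|A|\ge\min\{|A(x)|+a^5,r/4\}$.
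A displacement of size $a^6$ changes $|A|$ and $|Y|-|A|^3$ by at most $Pa^6\le a^5/2$.
\end{proof}

\section{The system with \texorpdfstring{$N$}{N} servers}\label{sec:finite-N}

Fix a large $d$ and a load satisfying \eqref{eq:mu}, and put
\[
a_1=r/5,\qquad a_0=a_1^{17}.
\]
Both numbers are bounded below by fixed negative powers of~$d$.
We show that leaving the fixed point is exponentially cheaper than escaping from $\cR(a_1)$.
This comparison is in the spirit of Freidlin and Wentzell \cite{FW12}, but we need only elementary bounds.

Let $\tilde X(t)$ be obtained from $X^{(N)}(t)$ by counting every server with four or more jobs as being in one fixed state of~$\Sigma_3$.
Write $s_k(t)$ for the tail fractions of $X^{(N)}(t)$.

\subsection{Trapping}

\begin{lemma}\label{lem:stay}
There is a time $T$, independent of~$N$, with the following property.
Suppose that $\tilde X(0)\in\cR(a_0)$ and $s_4(0)\le2a_0^9$.
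Then, with probability tending to one uniformly in the initial state, $\tilde X(t)$ is within distance $a_1^6$ of $\cR(a_1)$ for all $t\in[T,\,e^{Na_1^{16}}]$.
\end{lemma}

\begin{proof}
Let $\beta_+=(1+\beta_H)/2$.
All points within distance $r$ of $\cR(a_0)$ have $s_3<\beta_+$.
We stop the process when $s_3$ first exceeds~$\beta_+$.

We first bound the number of long queues.
A given server with at least three jobs receives a job only if it is sampled and all other sampled servers also have at least three jobs.
This happens at rate at most $\rho=d\beta_+^{d-1}$.
So servers enter $\bigcup_{k\ge4}\Sigma_k$ at total rate at most $N\rho$.
A sojourn in this set is no longer than the busy period of an M/G/1 queue with arrival rate~$\rho$, started with the residual work of four jobs.
That work is stochastically bounded uniformly in the phases, by a random variable with finite mean.
Since the phases are Markov, each sojourn can be driven by its own independent source of randomness.
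We obtain a coupling in which
\[
Ns_4(t)\le Ns_4(0)+\Xi(t),
\]
where $\Xi$ is an initially empty infinite-server queue with arrival rate $N\rho$ and mean holding time at most~$C$.

The maximum of $\Xi$ over any given interval of length $\Delta$ is bounded by a Poisson variable with mean $CN\rho$.
Let $a\in\{a_0,a_1\}$.
As $\rho$ is exponentially small in~$d$, this maximum exceeds $Na^9$ with probability at most $e^{-Na^9}$.
Otherwise $s_4\le3a^9$ throughout the interval.

Now consider a step of length $\Delta$ that starts at a point $x\in\cR(a)$.
The drift of $\tilde X$ differs from $F(\tilde X)$ by at most $C(s_4+\beta_+^d)$, which is at most $a^7$ when $s_4\le3a^9$.
The martingale part of $\tilde X$ has a bounded number of coordinates, jumps of size $O(1/N)$ and total jump rate $O(N)$.
By the exponential martingale inequality, its increment over the step exceeds $a^7$ with probability at most $Ce^{-Na^{14}/C}$.
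Gronwall's inequality then shows that $\tilde X$ stays within $2e\,a^7\le a^6$ of $\Phi_t(x)$ during the step, except with probability $e^{-Na^{15}}$ for large~$N$.
In particular the process is not stopped.

Apply this and Lemma~\ref{lem:trap} with $a=a_0$.
With probability tending to one, $\tilde X$ lies in $\cR(a_1)$ after $\lceil 2a_1/a_0^5\rceil$ steps.
Then apply both with $a=a_1$ to the next $\lceil e^{Na_1^{16}}/\Delta\rceil$ steps.
The probability that any of these steps fails tends to zero.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=a_0^9$ and $\cN=\{x:\|x-x^*\|_1\le\delta\}$.
Since $s_4^*$ is exponentially small in~$d$, every state in $\cN$ has $s_4\le2\delta$ and $\|\tilde X-\tilde x\|_1\le2\delta$.
In particular $|A|\le P\delta$ on~$\cN$.

From a state in $\cN$ we steer $\tilde X$ to a lattice point within $O(1/N)$ of $\Psi(2a_0)$.
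For large $N$ this point lies in $\cR(a_0)$.
The one-server transition graph on $\Sigma_0\cup\dots\cup\Sigma_3$ is strongly connected.
So a prescribed sequence of at most $Pa_0N$ transitions within this set suffices.
Every coordinate of $\tilde x$ is at least $1/P$, and so are the rates $\gamma_0,\gamma_1,\gamma_2$ near~$\tilde x$.
Along the way, each prescribed transition therefore has rate at least $N/P$, while the total jump rate lies between $\lambda N$ and $CN$.
The prescribed transitions are thus the next ones to occur, and are completed within unit time, with probability at least $e^{-NPa_0}$.
They leave $s_4$ unchanged.

Put $T'=T+1$ and $t_N=e^{Na_1^{16}}$.
By Lemma~\ref{lem:stay}, from any state in $\cN$ the process avoids $\cN$ throughout $[T',t_N]$ with probability at least $\frac12e^{-NPa_0}$.
For the stationary process, let $E_j$ be the event that it is in $\cN$ at time $jT'$ and avoids $\cN$ throughout $[jT'+T',\,jT'+t_N]$.
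The events $E_j$ with $0\le j\le t_N/T'$ are disjoint.
Hence
\[
\Prob\{X_*^{(N)}\in\cN\}\le 2T'\,e^{N(Pa_0-a_1^{16})}.
\]
Since $Pa_0=Pa_1^{17}\le a_1^{16}/2$, the theorem holds with $\eta=a_1^{16}/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Suppose that $(Q_1^{(N)},Q_2^{(N)})\Rightarrow\nu\otimes\nu$ along a subsequence.
By exchangeability and a second-moment computation, the empirical queue length distribution converges to $\nu$ in probability.
The bounded rates \eqref{eq:gamma} then converge in probability to the constants $\gamma_k(\nu)$.

The sets $\Sigma_k$ are finite, so the joint laws of the states of servers $1$ and $2$ are tight.
We pass to the limit in the stationary balance equations for finitely supported test functions.
Every limit point is then stationary for two independent copies of the chain $\mathcal L_{\gamma(\nu)}$.
That pair of chains has bounded rates and can reach the empty state from every state, so it has at most one stationary law.
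The limit is therefore the product of two copies of \eqref{eq:pf}, and $\nu_{k+1}=\gamma_k(\nu)\nu_k$.
Summing these relations shows that the tails of $\nu$ satisfy $s_{k+1}=\lambda s_k^d$.
So the limit is $x^*\otimes x^*$.

By exchangeability again, $X_*^{(N)}(\sigma)\to x^*(\sigma)$ in probability for every~$\sigma$.
As both are probability vectors, $\|X_*^{(N)}-x^*\|_1\to0$ in probability.
This contradicts Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ode}]
Let $x(t)$ solve \eqref{eq:mf} with $x(0)=\Psi(2a_0)$.
Start the finite systems at lattice approximations of this point.
By Lemma~\ref{lem:stay}, for each fixed $t\ge T$ we have $X^{(N)}(t)\notin\cN$ with probability tending to one.
Since $X^{(N)}(t)\to x(t)$, it follows that $\|x(t)-x^*\|_1\ge\delta$ for all $t\ge T$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that asymptotic independence can fail for SQ($d$) with identical PS servers and phase-type job sizes, at a fixed load below one.
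The product form still yields a unique and insensitive fixed point, but the stationary system stays away from it.
A proof of asymptotic insensitivity must therefore restrict the job size distribution, the load or~$d$.

Several questions remain.
Our example needs large~$d$ and nearly lattice job sizes, and we do not know whether the ansatz holds for $d=2$ or for all hyperexponential distributions.
The calculation is specific to PS and says nothing about first-come first-served service.
It would also be of interest to identify the limit of $X_*^{(N)}$ in the unstable case, and to determine how far the law of a single queue can deviate from \eqref{eq:star}.

\appendix
\section{Extended proofs}

In this appendix $G=G_{p,\theta}$ with $\theta\in\Theta$, so that $\theta$ is of order $p^2$.
Constants do not depend on $p$, $\theta$ or~$z$.

\subsection{Proof of Lemma~\ref{lem:zeros}}\label{app:zeros}

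Write $G=(1-\theta)G_0+\theta G_1$, where $G_0$ is geometric on $\{1,2,\dots\}$ and $G_1$ has the decreasing density $pq^{\lfloor t\rfloor}$.
Let $K_0$ be the function $K$ for~$G_0$.
All transforms below are evaluated at $2z$.
In particular, $\hat G_0=p/(e^{2z}-q)$.

\medskip\noindent\emph{Basic bounds.}
By \eqref{eq:parts},
\begin{equation}\label{eq:Ksplit}
K(z)=\frac3\tau\int_0^\infty e^{-3zt}\bar G^2\bar G_e\,dt
-\frac3\tau\int_0^\infty e^{-zt}\bar G\bar G_e\Big(\int_{(t,\infty)}e^{-2zv}dG(v)\Big)dt .
\end{equation}
Integration by parts bounds an integral $\int_0^\infty e^{-st}k(t)\,dt$ by $|s|^{-1}\big(|k(0)|+\int e^{-t\re s}|dk|\big)$.
In \eqref{eq:Ksplit}, each function $k$ is a product of three tail integrals.
We have $\int e^{pt/2}dG\le C$ and $\int e^{pt/2}|d(G-G_0)|\le C\theta$, the same bounds hold for the equilibrium distributions, and $1/\tau=p(1+O(\theta))$.
Hence, for $\re z\ge-p/10$,
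\begin{equation}\label{eq:Kbound}
|K|+|\hat G_1|\le\frac{Cp}{|z|},\qquad |K-K_0|\le\frac{C\theta p}{|z|}.
\end{equation}

\medskip\noindent\emph{Localization.}
Suppose that $D(z)=0$ with $\re z\ge0$ and $|z|\ge C_1p$, where $C_1$ is a large constant.
By \eqref{eq:Kbound},
\[
\theta\le|1-(1-\theta)\hat G_0|\le Cp/|z|,
\]
so that $|1-\hat G_0|\le2Cp/|z|\le1/2$.
Since $e^{2z}-1=p(1/\hat G_0-1)$, we can write
\[
z=z_j+\zeta,\qquad z_j=\pi ij,\qquad |\zeta|\le Cp^2/|z|,
\]
for some integer~$j$.
If $C_1$ is large enough, then $j\ne0$, and so $|\zeta|\le C_0p^2$ for a constant $C_0\ge1$.

For $|z|\le C_1p$ put $z=ps$.
As $p\to0$, the job size multiplied by $p$ converges to a unit exponential.
Thus $D(ps)$ converges, locally uniformly on $\{\re s>-1/10\}$, to the corresponding function for the exponential distribution, which is
\[
\frac{2s^2}{(1+s)(1+2s)} .
\]
The last statement of Lemma~\ref{lem:char} holds for any $G$ with an exponential moment.
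By Hurwitz's theorem, the zero at the origin thus has order exactly two, and it is the only zero with $|z|\le C_1p$ and $\re z\ge0$.

\medskip\noindent\emph{Expansion near $z_j$.}
For $G_0$, an integer $k\ge0$ and $0\le t<1$, we have $\bar G(k+t)=q^k$ and $\bar G_e(k+t)=q^k(1-pt)$.
Summing over $k$ in \eqref{eq:Ksplit} gives
\[
K_0=\frac{3p}{1-q^3e^{-3z}}\big[J(3z)-\hat G_0J(z)\big],\qquad
J(s)=\frac{1-qe^{-s}}{s}-\frac{p(1-e^{-s})}{s^2}.
\]
Let $|\zeta|\le2C_0p^2$ and $\xi=2\zeta/p$, so that $\xi=O(p)$ and $1/\hat G_0=1+\xi+O(p^3)$.
By \eqref{eq:Kbound},
\begin{equation}\label{eq:Dexp}
D/\hat G_0=\xi+\theta-K_0/\hat G_0+O(p^3).
\end{equation}
All error terms here and below are uniform in $j\ne0$.

For even~$j$ we have, up to errors $O(p^3)$,
\[
J(z)=\frac p{z_j}\Big(1+\frac\xi2\Big),\qquad
J(3z)=\frac p{3z_j}\Big(1+\frac{3\xi}2\Big),\qquad
1-q^3e^{-3z}=3p\Big(1-p+\frac\xi2\Big).
\]
Therefore
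\begin{equation}\label{eq:even}
\frac{K_0}{\hat G_0}=-\frac{2p(1+p)}{3z_j}+\frac{2p\,\xi}{3z_j}+O(p^3).
\end{equation}
At a zero of $D$ this gives $\xi=-2p/(3z_j)+O(p^2)$.
Substituting this back, and using that $z_j$ is imaginary, we find
\[
\re\xi=-\theta+\frac{4p^2}{9\pi^2j^2}+O(p^3)=-\theta+\frac{4\theta_0}{j^2}+O(p^3).
\]
For $|j|\ge4$ this is negative, because $\theta\ge\theta_0/2$.

For odd~$j$ we have, up to errors $O(p^2)$,
\[
J(z)=\frac{2-p}{z_j}-\frac{2p}{z_j^2},\qquad
J(3z)=\frac{2-p}{3z_j}-\frac{2p}{9z_j^2},\qquad
1-q^3e^{-3z}=2-3p .
\]
Therefore
\[
\frac{K_0}{\hat G_0}=-\frac{2p(1+p)}{z_j}+\frac{p\,\xi}{z_j}+\frac{8p^2}{3z_j^2}+O(p^3).
\]
At a zero of $D$ this gives $\xi=-2p/z_j+O(p^2)$, and then
\[
\re\xi=-\theta-\frac{2p^2}{3\pi^2j^2}+O(p^3)<0 .
\]

Only $j=\pm2$ remains.
For $j=2$, Rouch\'e's theorem applied to \eqref{eq:Dexp} and \eqref{eq:even} shows that there is exactly one zero with $|\zeta|\le C_0p^2$.
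The expansions for even~$j$ give the first two formulas in \eqref{eq:ztheta}.
The third follows from Cauchy's estimate for the error term on the disc $|\zeta|\le2C_0p^2$.
\qed

\subsection{Proof of Lemma~\ref{lem:der}}\label{app:der}

Let $z=z_\theta=2\pi i+\zeta$ with $\re\zeta=0$, and write $e(t)=e^{2\pi it}$.
By \eqref{eq:ztheta},
\begin{equation}\label{eq:zeta}
\zeta=-\frac{p^2}{6\pi i}\big(1+O(p)\big).
\end{equation}
Also $1/U=K(z)=O(p)$.
The number of laps that a job still has to start is geometric and independent of the residual length of its current lap.
We may therefore regard $\psi$, $\Lambda$ and $\cP_t$ as defined on the torus of residual lap lengths $(u_1,u_2)$.

\medskip\noindent\emph{The function $\psi$.}
Each of the three jobs is the first to leave with probability $1/3+O(p)$, uniformly in $(u_1,u_2)$.
The new job has integer size with probability $1-\theta$.
Residual sizes have mean $O(1/p)$, so replacing $z$ by $2\pi i$ in the exponents costs $O(p)$.
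Hence $\psi=U(\psi_0+O(p))$, where
\[
\psi_0=-\tfrac23\big[e(-2u_1)+e(-2u_2)\big]
+\tfrac13\big[e(-u_1)\big(1+e(-2u_2)\big)+e(-u_2)\big(1+e(-2u_1)\big)\big].
\]

\medskip\noindent\emph{The measure $\Lambda$.}
Setting $\theta=0$ in the definition of $\Lambda$ changes it by $O(p^2)$ in total variation.
The two initial lap residuals are then independent and uniform.
If the new job leaves first, then $M$ is an integer and the residuals are again uniform.
This case and the subtracted term in $\Lambda$ contribute a constant density.

Suppose instead that an old job leaves first, at $M=k+t$ with $0<t<1$.
As $\psi$ is symmetric, we may list the new job second, so that $u_2=1-t$.
The departing job and the new job have each survived $k$ lap ends.
The other old job has survived $k+1$ lap ends if its residual $u_1$ at that moment exceeds $u_2$, and $k$ otherwise.
Summing over $k$ and the two old jobs gives the density
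\[
\frac{2p}{1-q^3e^{-3z}}\,e^{-3z(1-u_2)}\big(1-p\one\{u_1>u_2\}\big).
\]
Up to $O(p^2)$ in total variation, $\Lambda$ therefore has the density
\begin{equation}\label{eq:dens}
\varrho(u_1,u_2)=\kappa_0+\kappa_1\,e(3u_2)\big(1-p\one\{u_1>u_2\}\big),\qquad \kappa_0=O(1),\quad\kappa_1=\tfrac23+O(p).
\end{equation}

\medskip\noindent\emph{The resolvent.}
With $\Pi=\int_0^2e^{-zt}\cP_t\,dt$, the resolvent in \eqref{eq:Rgamma} equals $\Pi(1-e^{-2z}\cP_2)^{-1}$.
A shortened lap starts during $[0,2]$ with probability $O(\theta p)=O(p^3)$.
Otherwise both lap residuals simply rotate at speed $1/2$.
So $\cP_2$ differs from the identity by $O(p^3)$ as an operator on bounded functions.
Since $|\zeta|$ is of order $p^2$, a Neumann series gives
\[
(1-e^{-2z}\cP_2)^{-1}=\frac1{2\zeta}\big(1+O(p)\big)
\]
in operator norm.

Likewise, up to $O(p^2)$ in total variation, $\Lambda\Pi$ has the density
\[
2\int_0^1e(-2t)\,\varrho(u_1+t,u_2+t)\,dt,
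\]
with arguments taken modulo one.
Only the indicator term of \eqref{eq:dens} survives this integration.
Let $\delta'\in[0,1)$ be $u_1-u_2$ modulo one.
The indicator equals one exactly when $u_2+t$ lies in $[0,1-\delta')$ modulo one.
The density is thus
\[
-2\kappa_1p\,e(2u_2)\int_0^{1-\delta'}e(t)\,dt
=\frac{\kappa_1p}{\pi i}\big[e(2u_2)-e(3u_2-u_1)\big].
\]
In particular $\Lambda\Pi$ has total variation $O(p)$.
The integral of $\psi_0$ against $e(2u_2)$ is $-2/3$, and its integral against $e(3u_2-u_1)$ is zero.

Combining these estimates with \eqref{eq:zeta} yields
\[
R_\gamma(z)=\frac1{2\zeta}\cdot\frac{2p}{3\pi i}\cdot\Big(-\frac23\Big)\,U\big(1+O(p)\big)=\frac{4U}{3p}\big(1+O(p)\big).
\]
As $D'(z)=(2/p)(1+O(p))$, the right-hand side of \eqref{eq:move} equals $-2/3+O(p)$.
\qed

\end{document}
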